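\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\mf}{\mathbf}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Lollipops, Bridge Graphs and Deodhar Parametrizations]
{Lollipops, Bridge Graphs and Deodhar Parametrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A positroid variety can be parametrized by the edge weights of a \emph{bridge graph}, or by projecting Marsh and Rietsch's parametrization of a \emph{Deodhar component} of the flag variety. Karpman proved that these two constructions produce the same maps. We give a short proof of this theorem. The lollipops of a bridge graph determine a permutation, which descends in weak order as bridges are added. We show that the prefixes of a positive distinguished subexpression stay below these permutations, and this turns each Deodhar parametrization into a bridge graph. Taking the prefixes equal to these permutations gives the converse, with an explicit reduced word.
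\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{intro}

The totally nonnegative Grassmannian has a cell decomposition, which was found by Lusztig and Rietsch in the setting of general flag varieties and described combinatorially by Postnikov \citep{Lus98,Rie99,Pos06}. The Zariski closures of the cells in the complex Grassmannian $\Gr(k,n)$ are the \emph{positroid varieties}. Knutson, Lam and Speyer identified them with the projections of Richardson varieties in the flag variety \citep{KLS13}.

Each of these descriptions supplies \emph{parametrizations} of a positroid variety $\Pi$, meaning regular birational maps $(\CC^\times)^d\to\Pi$. On Postnikov's side, one applies the boundary measurement map to a weighted planar graph. The graphs that concern us are the \emph{bridge graphs}, which are assembled one edge at a time and come from the study of scattering amplitudes \citep{ABCGPT}. On the side of the flag variety, one chooses a reduced word and a \emph{positive distinguished subexpression}, or PDS. These index a dense torus in a Richardson variety \citep{Deo85}, which Marsh and Rietsch parametrized by products of matrices \citep{MR04}. The resulting map to $\Pi$ is a \emph{Deodhar parametrization}.

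Lam conjectured that the two families coincide, and Karpman proved the conjecture \citep[Theorem 1.1]{Kar16}. Our purpose is to give a simpler proof.

\begin{thm}[Karpman]\label{main}
Let $\Pi\subseteq\Gr(k,n)$ be a positroid variety. A map $(\CC^\times)^d\to\Pi$ is a Deodhar parametrization of $\Pi$ if and only if it is the parametrization given by a bridge graph for $\Pi$.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw (4.5,0.3) -- (4.5,5.7);
\draw (4.5,5) -- (0,5) -- (0,1) -- (4.5,1);
\draw (4.5,3) -- (1.5,3) -- (1.5,1);
\draw (4.5,4) -- (3,4) -- (3,5);
\draw (4.5,2) -- (3.5,2);
\node[left] at (0,3) {$t_1$};
\node[left] at (1.5,2) {$t_2$};
\node[left] at (3,4.5) {$t_3$};
\foreach \x/\y in {0/5,3/5,1.5/3,0.75/1,4.5/4,4.5/2,4.5/1}
  {\draw[fill=white] (\x,\y) circle [radius=0.11];}
\foreach \x/\y in {0/1,1.5/1,3/4,1.5/5,3.5/2,4.5/5,4.5/3}
  {\draw[fill=black] (\x,\y) circle [radius=0.11];}
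\foreach \x/\y in {1/5,2/4,3/3,4/2,5/1}
  {\node[right] at (4.6,\y) {\x};}
\end{tikzpicture}
\caption{The graph with bridges $(1,5)$, $(3,5)$, $(1,2)$. A black lollipop remains at $4$.}
\label{fig}
\end{figure}

For example, the graph in Figure \ref{fig} sends $(t_1,t_2,t_3)$ to the point of $\Gr(2,5)$ spanned by the rows of
\begin{equation}\label{ex1}
\begin{bmatrix}1&t_3&0&0&-t_1\\0&0&1&0&t_2\end{bmatrix}.
\end{equation}
Our proof assigns to this graph the reduced word
\begin{equation}\label{exword}
\mf w=\underline{s_4}\,s_1\,\underline{s_2s_3s_4}\,s_2\,\underline{s_1}\,s_2,
\end{equation}
in which the PDS is underlined. In the notation of Section \ref{back}, the corresponding Deodhar parametrization is
\[
\begin{bmatrix}1&0&0&0&0\\0&1&0&0&0\end{bmatrix}
x_2(t_1)\dot s_1^{-1}x_2(t_2)\dot s_4^{-1}\dot s_3^{-1}\dot s_2^{-1}x_1(t_3)\dot s_4^{-1}
=\begin{bmatrix}0&0&1&0&t_2\\-1&-t_3&0&0&t_1\end{bmatrix},
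\]
and this matrix has the same row space as \eqref{ex1}.

The link between networks and subexpressions goes back to Postnikov's Le-diagrams, which encode the PDS's of Grassmannian permutations \citep{Pos06}. Talaska and Williams found networks for all distinguished subexpressions of such permutations \citep{TW13}. Since its first proof, Theorem \ref{main} has been applied to the Lagrangian Grassmannian \citep{Kar18}, and the graphs of arbitrary PDS's, which need not be planar, have been used to build cluster structures \citep{GLSS}. In another direction, Williams described the bridge decompositions of totally positive Schubert cells as paths in a polytope \citep{Wil16}.

The closest work is \citep{Kar16} itself. There, one direction is proved by reducing to anti-Grassmannian permutations and then checking, case by case, that a wiring diagram gives a planar graph. The other is an induction which removes lollipops and restores them by threading new wires through a diagram. We keep several ideas from that paper: the rule for reading bridges off a PDS, the restoring of omitted letters one at a time, the conjugation of the Marsh--Rietsch factors, and the use of an anti-Grassmannian permutation to convert the condition on a bridge into an increase in length. Our Lemma \ref{key} takes the place of Karpman's analysis of which wires may cross after a bridge.

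The new ingredient is one permutation, which serves for both directions. Given a bridge graph, list its white lollipops in decreasing order, then the boundary vertices which are not lollipops in increasing order, and then its black lollipops in decreasing order. The prefixes of a PDS are bounded in weak order by these permutations, and for every bridge graph there is a PDS which attains the bound. We use no wiring diagrams, and $n$ stays fixed throughout. Apart from elementary facts about $S_n$, the only outside result in the argument is Bergeron and Sottile's description of the $k$-Bruhat order.

Section \ref{back} defines the two families of parametrizations, with the conventions of \citep{Kar16}, and verifies the standard facts about bridges that we need. In Section \ref{forward} we pass from a PDS to a bridge graph, and in Section \ref{converse} we go back.

\section{Background}
\label{back}

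\subsection{Notation for permutations}

Fix $0<k<n$. We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. Permutations are composed as functions. The transposition of $a$ and $b$ is $(a\,b)$, we put $s_i=(i\ \,i{+}1)$, and $\ell$ is the length function of $S_n$. The words \emph{precedes} and \emph{follows} refer to the one-line notation $x(1)x(2)\cdots x(n)$ of $x\in S_n$. Let
\[
\Inv(x)=\{(c,c') \mid c<c' \text{ and $c'$ precedes $c$ in $x$}\}.
\]
We use three standard facts \citep[Chapters 1--3]{BB05}.
\begin{enumerate}
\item[(P1)] For $a<b$, we have $\ell((a\,b)x)>\ell(x)$ if and only if $x^{-1}(a)<x^{-1}(b)$, and $\ell(x(a\,b))>\ell(x)$ if and only if $x(a)<x(b)$.
\item[(P2)] We have $\Inv(x)\subseteq\Inv(y)$ if and only if $\ell(y)=\ell(x)+\ell(x^{-1}y)$. This relation is the \emph{right weak order}.
\item[(P3)] Let $s_{i_1}\cdots s_{i_m}$ be a reduced word for $w$, and let $y=s_{i_{j+1}}\cdots s_{i_m}$ with $j\in[m]$. Then $p=y^{-1}(i_j)$ and $q=y^{-1}(i_j+1)$ satisfy $p<q$ and $w(p)>w(q)$.
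\end{enumerate}
The third follows from the first, since $s_{i_j}y$ is longer than $y$, while $w(p\,q)$ is obtained by deleting the $j$th letter of the word.

\subsection{Bounded affine permutations and positroid varieties}

An \emph{affine permutation} is a bijection $f:\ZZ\to\ZZ$ with $f(c+n)=f(c)+n$ for all $c$. It is determined by its values on $[n]$, and we regard the elements of $S_n$ as affine permutations. We call $f$ \emph{bounded} if $c\le f(c)\le c+n$ for all $c$. For $I\subseteq[n]$, let $T_I$ be the affine permutation which adds $n$ to the elements of $I$ and fixes the rest of $[n]$. For $u\in S_n$, put
\[
\hat u=uT_{[k]}=T_{u([k])}u .
\]
Thus $\hat u$ is obtained from $u$ by adding $n$ to its first $k$ values.

The \emph{$k$-Bruhat order} $\le_k$ on $S_n$ is generated by the Bruhat covers $u\lessdot w$ with $u([k])\ne w([k])$.

\begin{thm}[{\citealp[Theorem A]{BS98}}]\label{BS}
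We have $u\le_k w$ if and only if both of the following hold.
\begin{enumerate}
\item $u(p)\le w(p)$ and $u(q)\ge w(q)$ whenever $1\le p\le k<q\le n$.
\item If $p<q$ in $[n]$ satisfy $u(p)<u(q)$ and $w(p)>w(q)$, then $p\le k<q$.
\end{enumerate}
\end{thm}

The first condition says that $w(p)\le\hat u(p)\le w(p)+n$ for all $p$. For $p<q$ in $[n]$, we have $\hat u(p)>\hat u(q)$ exactly when $u(p)>u(q)$ or $p\le k<q$. So the two conditions can be written as follows.
\begin{enumerate}
\item[(K1)] The affine permutation $\hat uw^{-1}$ is bounded.
\item[(K2)] If $p<q$ in $[n]$ and $w(p)>w(q)$, then $\hat u(p)>\hat u(q)$.
\end{enumerate}

The positroid varieties $\Pi_f\subseteq\Gr(k,n)$ are indexed by the bounded affine permutations $f$ with $\sum_{c\in[n]}(f(c)-c)=kn$. When $u\le_k w$, the Richardson variety $X_u^w$ projects birationally onto $\Pi_f$ for $f=\hat uw^{-1}$ \citep[Sections 3 and 5]{KLS13}. We need this only in order to say which variety is being parametrized.

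Let $f$ be bounded. We call $c\in[n]$ \emph{white} for $f$ if $f(c)=c+n$, \emph{black} if $f(c)=c$, and \emph{uncolored} otherwise. For $T_I$, the elements of $I$ are white and all others are black.

\begin{lem}\label{swap}
Let $f$ be bounded, let $a<b$ in $[n]$ satisfy $f(a)>f(b)$, and put $f'=f\cdot(a\,b)$. Then $a$ is not black for $f$, and $b$ is not white for $f$. Moreover, $f'$ is bounded, and its coloring is obtained from that of $f$ by making $a$ and $b$ uncolored.
\end{lem}

\begin{proof}
All of this can be read from the inequalities $a<b\le f(b)<f(a)\le a+n<b+n$.
\end{proof}

\subsection{Bridge graphs}

Our graphs are drawn in a disk, and each edge joins a white vertex to a black one. There are $n$ boundary vertices, labeled clockwise by $[n]$, and each is joined to the interior by a single edge, its \emph{leg}. We say that $c\in[n]$ is a white or black \emph{lollipop} if its leg ends in an interior leaf of that color.

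The \emph{trip} from $c$ enters along the leg at $c$, takes the sharpest left turn at white vertices and the sharpest right turn at black ones, and ends at a boundary vertex $\sigma_G(c)$. Suppose all fixed points of the permutation $\sigma_G$ are lollipops. Then $f_G$ denotes the bounded affine permutation which is congruent to $\sigma_G$ modulo $n$, and whose white and black indices are the white and black lollipops of $G$.

\begin{defn}
A pair $a<b$ in $[n]$ is \textbf{admissible} for a bounded affine permutation $f$ if $f(a)>f(b)$ and every element of $[a+1,b-1]$ is white or black for $f$.
\end{defn}

If $(a,b)$ is admissible for $f_G$, we may add an \emph{$(a,b)$-bridge} to $G$. This is an edge from a new white vertex on the leg at $a$ to a new black vertex on the leg at $b$, passing behind the lollipops in between. If $a$ or $b$ is a lollipop, its leaf is used in place of the new vertex; it has the right color by Lemma \ref{swap}. We keep the graph bipartite by subdividing these two legs or recoloring their boundary vertices. A \emph{bridge graph} is obtained by repeating this operation, starting from the graph with white lollipops at a $k$-element set $I$ and black lollipops elsewhere.

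Let $G'$ be the result of adding an $(a,b)$-bridge to $G$. By the turning rule, the trip from $a$ crosses the bridge and continues as the old trip from $b$, and vice versa. Trips heading out along the two legs do not turn onto the bridge. Hence $\sigma_{G'}=\sigma_G\cdot(a\,b)$. The lollipops of $G'$ are those of $G$ other than $a$ and $b$, so Lemma \ref{swap} shows that $f_{G'}$ is defined and equals $f_G\cdot(a\,b)$.

A bridge graph is therefore specified by a \emph{bridge sequence}. This is a $k$-element set $I\subseteq[n]$ together with pairs $(a_1,b_1),\dots,(a_d,b_d)$, such that each $(a_r,b_r)$ is admissible for $f_{r-1}$, where
\begin{equation}\label{fr}
f_r=T_I\,(a_1\,b_1)\cdots(a_r\,b_r).
\end{equation}
It is a bridge graph \emph{for} the variety $\Pi_{f_d}$. By Lemma \ref{swap}, the white indices of every $f_r$ lie in $I$, and the black ones lie outside $I$. Bridge graphs are reduced in Postnikov's sense \citep[Theorem 7.10.3]{FWZ}, but we will not use this.

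\subsection{Parametrizations from bridge graphs}

A point of $\Gr(k,n)$ is the row space of a $k\times n$ matrix, and its Pl\"ucker coordinates are the maximal minors $\Delta_J$. Let $E_I$ be the $k\times n$ matrix with an identity matrix in the columns $I$ and zeros elsewhere. With $e_1,\dots,e_n$ the standard column vectors, put $x_{a,b}(t)=1+t\,e_ae_b^{\top}$ and $x_i(t)=x_{i,i+1}(t)$.

Give the $r$th bridge of a bridge graph $G$ the weight $t_r\in\CC^\times$, and all other edges the weight $1$. A \emph{matching} $P$ is a set of edges covering each interior vertex exactly once, and its weight is the product of the weights of its edges. Its boundary $\partial P$ consists of the black boundary vertices that it covers and the white boundary vertices that it misses. Let $D_J(G)$ be the total weight of the matchings with boundary $J$. The \emph{parametrization given by $G$} sends $(t_1,\dots,t_d)$ to the point with Pl\"ucker coordinates $D_J(G)$.

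The following formula is well known; see \citep{ABCGPT} and \citep[Section 7]{Lam16}. We recall the argument in order to fix the signs.

\begin{lem}\label{matrix}
The parametrization given by a bridge sequence sends $(t_1,\dots,t_d)$ to the row space of
\begin{equation}\label{bridgemap}
E_I\,x_{a_1,b_1}(\epsilon_1t_1)\cdots x_{a_d,b_d}(\epsilon_dt_d),
\qquad \epsilon_r=(-1)^{|I\cap[a_r+1,b_r-1]|}.
\end{equation}
\end{lem}

\begin{proof}
We show by induction on $d$ that the $D_J$ are the minors of this matrix. For $d=0$ there is one matching, and its boundary is $I$. Now add to $G$ an $(a,b)$-bridge with weight $t$ and sign $\epsilon$. Subdividing a leg, and recoloring its boundary vertex accordingly, does not change any $D_J$. So we may suppose that the ends of the bridge are already vertices of $G$, adjacent to $a$ and $b$. The matchings which use the bridge come from the matchings of $G$ which use the legs at both $a$ and $b$, by trading these legs for the bridge. Thus $D_J$ changes only if $a\notin J$ and $b\in J$, and then it increases by $tD_{J'}(G)$, where $J'=(J\setminus\{b\})\cup\{a\}$.

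Multiplication by $x_{a,b}(\epsilon t)$ affects the same minors, and adds $\epsilon(-1)^{|J'\cap[a+1,b-1]|}\,t\Delta_{J'}$ to $\Delta_J$. If $\Delta_{J'}=D_{J'}(G)$ is nonzero, then $J'$ contains all white lollipops of $G$ and no black ones. So $J'$ agrees with $I$ on $[a+1,b-1]$, and the signs cancel.
\end{proof}

\subsection{PDS's and Deodhar parametrizations}

Let $\mf w=s_{i_1}\cdots s_{i_m}$ be a reduced word for $w$. A \emph{subexpression} $\mf u$ declares each letter to be \emph{kept} or \emph{omitted}. Let $u_{(j)}$ be the product of the kept letters among the first $j$, and let $u=u_{(m)}$. We call $\mf u$ a \emph{positive distinguished subexpression} for $u$ if
\[
\ell(u_{(j-1)}s_{i_j})>\ell(u_{(j-1)})\qquad\text{for all } j\in[m].
\]
In particular, the kept letters of a PDS form a reduced word. Number the omitted positions from the right, as $j_1>\dots>j_d$. The \emph{pairs of $\mf u$} are
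\begin{equation}\label{pairs}
(a_r,b_r)=\bigl(u_{(j)}(i_j),\,u_{(j)}(i_j+1)\bigr),\qquad j=j_r .
\end{equation}
By (P1), we have $a_r<b_r$.

Let $\dot s_i$ be the matrix with $\dot s_ie_i=e_{i+1}$ and $\dot s_ie_{i+1}=-e_i$ which fixes the other $e_p$. Put $g_j=\dot s_{i_j}^{-1}$ if the $j$th letter is kept, and $g_j=x_{i_j}(t_r)$ if $j=j_r$.

\begin{defn}
Let $u\le_k w$, and let $\mf u$ be a PDS for $u$ in a reduced word $\mf w$ for $w$. The associated \textbf{Deodhar parametrization} of $\Pi_{\hat uw^{-1}}$ sends $(t_1,\dots,t_d)\in(\CC^\times)^d$ to the row space of $E_{[k]}\,g_mg_{m-1}\cdots g_1$.
\end{defn}

This is Marsh and Rietsch's parametrization of the dense Deodhar component of $X_u^w$, followed by the projection to $\Gr(k,n)$ \citep{MR04,TW13,Kar16}.

For $z\in S_n$, let $\dot z$ be the product of the $\dot s_i$ along a reduced word for $z$. Then
\begin{equation}\label{lift}
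\dot z e_p=(-1)^{|\{q<p\ \mid\ z(q)>z(p)\}|}\,e_{z(p)} .
\end{equation}
This follows by induction on length. If $z(i)<z(i+1)$, then passing to $zs_i$ gives the value $z(i)$ one more larger value on its left, and multiplying by $\dot s_i$ negates exactly the column which holds $\pm e_{z(i)}$.

\section{From subexpressions to bridges}
\label{forward}

For a bounded affine permutation $f$, define
\[
N(f)=\{(c,c')\mid 1\le c<c'\le n,\text{ and $c$ is black or $c'$ is white for $f$}\}.
\]
We will read a PDS from right to left, and show that the inversions of the current prefix always lie in this set.

\begin{lem}\label{key}
Let $f$ be bounded, and let $z\in S_n$ satisfy $\Inv(z)\subseteq N(f)$. Suppose $a=z(i)$ and $b=z(i+1)$ satisfy $a<b$ and $f(a)>f(b)$. Then:
\begin{enumerate}
\item Every $c>a$ which precedes $a$ in $z$ is white for $f$, and every $c<b$ which follows $b$ is black for $f$. In particular, $(a,b)$ is admissible for $f$.
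\item $\Inv(z)\subseteq N(f')$, where $f'=f\cdot(a\,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{swap}, $a$ is not black and $b$ is not white. If $c>a$ precedes $a$, then $(a,c)\in N(f)$, so $c$ is white. If $c<b$ follows $b$, then $(c,b)\in N(f)$, so $c$ is black. Since $a$ and $b$ are adjacent in $z$, one of these applies to each $c\in[a+1,b-1]$. This proves (1).

In passing to $f'$, the only possible changes are that $a$ stops being white and $b$ stops being black. So for (2) we need only consider inversions of the forms $(c,a)$ and $(b,c)$. In the first, $c<a$ follows $a$ and hence follows $b$, so $c$ is black by (1). In the second, $c>b$ precedes $b$ and hence precedes $a$, so $c$ is white. In both cases $c\ne a,b$, so $c$ has the same color for $f'$.
\end{proof}

\begin{prop}\label{PDStoG}
Let $u\le_k w$, and let $\mf u$ be a PDS for $u$ in a reduced word $\mf w$ for $w$. Then $I=u([k])$ and the pairs of $\mf u$ form a bridge sequence for $\Pi_{\hat uw^{-1}}$. The parametrization that it gives is the Deodhar parametrization associated to $\mf u$ and $\mf w$.
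\end{prop}

\begin{proof}
For $0\le j\le m$, put
\[
y_j=s_{i_{j+1}}\cdots s_{i_m},\qquad F_j=\hat u\,y_j^{-1}u_{(j)}^{-1}.
\]
Then $F_m=T_I$ and $F_0=\hat uw^{-1}$. If the $j$th letter is kept, then $F_{j-1}=F_j$. If it is omitted, with pair $(a,b)$, then $F_{j-1}=F_j\cdot(a\,b)$, and (P3) and (K2) give
\begin{equation}\label{descent}
F_j(a)=\hat u\bigl(y_j^{-1}(i_j)\bigr)>\hat u\bigl(y_j^{-1}(i_j+1)\bigr)=F_j(b).
\end{equation}
Note that $F_{j_r}$ is the affine permutation $f_{r-1}$ of \eqref{fr}, and $F_0=f_d$.

We claim that for every $j$,
\begin{equation}\label{invariant}
F_j\text{ is bounded}\qquad\text{and}\qquad\Inv(u_{(j)})\subseteq N(F_j).
\end{equation}
For $j=m$, a pair $c<c'$ outside $N(T_I)$ has $c\in I$ and $c'\notin I$, so $c$ precedes $c'$ in $u$, as required. Now pass from $j$ to $j-1$. At a kept letter, the affine permutation is unchanged and the inversion set shrinks. At an omitted letter, the prefix is unchanged, and \eqref{descent} lets us apply Lemmas \ref{swap} and \ref{key}(2). This proves \eqref{invariant}. By Lemma \ref{key}(1), each $(a_r,b_r)$ is admissible for $f_{r-1}$, so we have a bridge sequence.

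It remains to compare the maps. The product
\[
\dot u\,g_m\cdots g_1=\bigl(\dot u_{(m)}g_m\dot u_{(m-1)}^{-1}\bigr)\cdots\bigl(\dot u_{(1)}g_1\dot u_{(0)}^{-1}\bigr)
\]
has a trivial factor at each kept letter. For $j=j_r$, write $z=u_{(j)}=u_{(j-1)}$ and $i=i_j$. Since $\dot z$ is orthogonal, \eqref{lift} shows that the factor at $j$ is
\[
\dot z\,x_i(t_r)\,\dot z^{-1}=1+t_r(\dot ze_i)(\dot ze_{i+1})^{\top}=x_{a_r,b_r}\bigl((-1)^\theta t_r\bigr),
\]
where $\theta$ counts the elements of $[a_r+1,b_r-1]$ which precede $a_r$ in $z$. By Lemma \ref{key}(1), these elements are white for $f_{r-1}$ and the rest of the interval is black. Hence $\theta=|I\cap[a_r+1,b_r-1]|$, and
\[
E_{[k]}\,g_m\cdots g_1=E_{[k]}\dot u^{-1}\,x_{a_1,b_1}(\epsilon_1t_1)\cdots x_{a_d,b_d}(\epsilon_dt_d).
\]
The rows of $E_{[k]}\dot u^{-1}$ are those of $E_I$, up to order and sign. So this matrix has the same row space as \eqref{bridgemap}.
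\end{proof}

\section{From bridges to subexpressions}
\label{converse}

The set $N(f)$ is itself an inversion set. Let $\rho(f)\in S_n$ have the one-line notation
\[
\rho(f)=(\text{white, decreasing})\ (\text{uncolored, increasing})\ (\text{black, decreasing}).
\]
For $c<c'$, the value $c'$ precedes $c$ in this list exactly when $c'$ is white or $c$ is black. That is,
\begin{equation}\label{rho}
\Inv(\rho(f))=N(f).
\end{equation}
We obtain the converse by using these permutations as the prefixes of a PDS.

\begin{prop}\label{GtoPDS}
Let $I,(a_1,b_1),\dots,(a_d,b_d)$ be a bridge sequence. Then there are $u\le_k w$ with $u([k])=I$, a reduced word $\mf w$ for $w$, and a PDS for $u$ in $\mf w$ whose pairs are $(a_1,b_1),\dots,(a_d,b_d)$.
\end{prop}

\begin{proof}
With $f_r$ as in \eqref{fr}, let $\rho_r=\rho(f_r)$ for $0\le r\le d$, and let $\rho_{d+1}=1$. Put $u=\rho_0$. This permutation lists $I$ in decreasing order and then its complement in decreasing order. So $u([k])=I$, and $\hat u$ is decreasing on $[n]$.

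By Lemma \ref{swap}, adding a bridge only removes colors. Hence \eqref{rho} gives
\[
\Inv(\rho_{d+1})\subseteq\Inv(\rho_d)\subseteq\dots\subseteq\Inv(\rho_0).
\]
Choose any reduced word $\mf z_r$ for $\rho_{r+1}^{-1}\rho_r$, for $0\le r\le d$. By (P2), $\mf z_d\mf z_{d-1}\cdots\mf z_r$ is a reduced word for $\rho_r$.

For $r\geq 1$, the indices $a_r$ and $b_r$ are uncolored for $f_r$, and all indices between them are colored. So they are adjacent in the middle block of $\rho_r$, say $a_r=\rho_r(q_r)$ and $b_r=\rho_r(q_r+1)$. Define
\begin{equation}\label{word}
\mf w=\underline{\mf z_d}\;s_{q_d}\;\underline{\mf z_{d-1}}\;s_{q_{d-1}}\cdots\underline{\mf z_1}\;s_{q_1}\;\underline{\mf z_0},
\end{equation}
and keep the underlined letters. They form a reduced word for $u$. The kept letters before $s_{q_r}$ have product $\rho_r$, and $\ell(\rho_rs_{q_r})>\ell(\rho_r)$ because $a_r<b_r$. Thus, once we know that $\mf w$ is reduced, we have a PDS with the required pairs.

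Put $v_r=(a_r\,b_r)\cdots(a_1\,b_1)u$, so that $f_r=\hat uv_r^{-1}$. Since $\rho_rs_{q_r}\rho_r^{-1}=(a_r\,b_r)$, the product of the word $\mf w$ is $w=v_d$. As $\hat u$ is decreasing on $[n]$, the inequality $f_{r-1}(a_r)>f_{r-1}(b_r)$ says that $v_{r-1}^{-1}(a_r)<v_{r-1}^{-1}(b_r)$. So $\ell(v_r)>\ell(v_{r-1})$ by (P1), and therefore $\ell(w)\ge\ell(u)+d$. This is the number of letters in $\mf w$, so $\mf w$ is reduced.

Finally, (K1) holds because $\hat uw^{-1}=f_d$, and (K2) holds because $\hat u$ is decreasing on $[n]$. Hence $u\le_k w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{PDStoG}, each Deodhar parametrization of $\Pi$ is given by a bridge graph for $\Pi$. Given a bridge graph for $\Pi$, Proposition \ref{GtoPDS} supplies a PDS with the same bridge sequence. Applying Proposition \ref{PDStoG} to this PDS shows that it defines the same variety and the same parametrization as the graph.
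\end{proof}

\subsection{Example}

The graph in Figure \ref{fig} has $I=\{1,3\}$. The construction runs as follows, where bars separate the three blocks of $\rho_r$.
\[
\begin{array}{c|c|c|c|c|c}
r&(a_r,b_r)&f_r&\rho_r&q_r&\mf z_r\\ \hline
0& &[6,2,8,4,5]&31\,|\ |\,542& &\text{empty}\\
1&(1,5)&[5,2,8,4,6]&3\,|\,15\,|\,42&2&s_1\\
2&(3,5)&[5,2,6,4,8]&|\,135\,|\,42&2&s_2s_3s_4\\
3&(1,2)&[2,5,6,4,8]&|\,1235\,|\,4&1&s_4
\end{array}
\]
Formula \eqref{word} now gives the word \eqref{exword}, with $u=31542$ and $w=53241$.

\begin{thebibliography}{16}

\bibitem[Arkani-Hamed et~al.(2012)]{ABCGPT}
N.~Arkani-Hamed, J.~L. Bourjaily, F.~Cachazo, A.~Goncharov, A.~Postnikov, and J.~Trnka.
\newblock Scattering amplitudes and the positive Grassmannian.
\newblock 2012. arXiv:1212.5605.

\bibitem[Bergeron and Sottile(1998)]{BS98}
N.~Bergeron and F.~Sottile.
\newblock Schubert polynomials, the Bruhat order, and the geometry of flag manifolds.
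\newblock \emph{Duke Math. J.}, 95:373--423, 1998.

\bibitem[Bj\"orner and Brenti(2005)]{BB05}
A.~Bj\"orner and F.~Brenti.
\newblock \emph{Combinatorics of Coxeter Groups}.
\newblock Springer, New York, 2005.

\bibitem[Deodhar(1985)]{Deo85}
V.~V. Deodhar.
\newblock On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells.
\newblock \emph{Invent. Math.}, 79:499--511, 1985.

\bibitem[Fomin et~al.(2021)]{FWZ}
S.~Fomin, L.~Williams, and A.~Zelevinsky.
\newblock Introduction to cluster algebras. Chapter 7.
\newblock 2021. arXiv:2106.02160.

\bibitem[Galashin et~al.(2022)]{GLSS}
P.~Galashin, T.~Lam, M.~Sherman-Bennett, and D.~Speyer.
\newblock Braid variety cluster structures, I: 3D plabic graphs.
\newblock 2022. arXiv:2210.04778.

\bibitem[Karpman(2016)]{Kar16}
R.~Karpman.
\newblock Bridge graphs and Deodhar parametrizations for positroid varieties.
\newblock \emph{J. Combin. Theory Ser. A}, 142:113--146, 2016. arXiv:1411.2997.

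\bibitem[Karpman(2018)]{Kar18}
R.~Karpman.
\newblock Total positivity for the Lagrangian Grassmannian.
\newblock \emph{Adv. in Appl. Math.}, 98:25--76, 2018. arXiv:1510.04386.

\bibitem[Knutson et~al.(2013)]{KLS13}
A.~Knutson, T.~Lam, and D.~Speyer.
\newblock Positroid varieties: juggling and geometry.
\newblock \emph{Compos. Math.}, 149:1710--1752, 2013.

\bibitem[Lam(2016)]{Lam16}
T.~Lam.
\newblock Totally nonnegative Grassmannian and Grassmann polytopes.
\newblock In \emph{Current Developments in Mathematics 2014}. International Press, 2016. arXiv:1506.00603.

\bibitem[Lusztig(1998)]{Lus98}
G.~Lusztig.
\newblock Total positivity in partial flag manifolds.
\newblock \emph{Represent. Theory}, 2:70--78, 1998.

\bibitem[Marsh and Rietsch(2004)]{MR04}
R.~J. Marsh and K.~Rietsch.
\newblock Parametrizations of flag varieties.
\newblock \emph{Represent. Theory}, 8:212--242, 2004.

\bibitem[Postnikov(2006)]{Pos06}
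A.~Postnikov.
\newblock Total positivity, Grassmannians, and networks.
\newblock 2006. arXiv:math/0609764.

\bibitem[Rietsch(1999)]{Rie99}
K.~Rietsch.
\newblock An algebraic cell decomposition of the nonnegative part of a flag variety.
\newblock \emph{J. Algebra}, 213:144--154, 1999.

\bibitem[Talaska and Williams(2013)]{TW13}
K.~Talaska and L.~Williams.
\newblock Network parametrizations for the Grassmannian.
\newblock \emph{Algebra Number Theory}, 7:2275--2311, 2013. arXiv:1210.5433.

\bibitem[Williams(2016)]{Wil16}
L.~Williams.
\newblock A positive Grassmannian analogue of the permutohedron.
\newblock \emph{Proc. Amer. Math. Soc.}, 144:2419--2436, 2016. arXiv:1501.00714.

\end{thebibliography}

\end{document}
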